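\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\bar\alpha}

\begin{document}
\title[Large Delays in Networks of Multiserver Queues]{Tail Exponents for
Delay in Tree Networks of Multiserver Queues with Heavy-tailed Job Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tail exponent of the steady-state waiting time at any
station of a tandem line, or more generally a tree network, of
first-come-first-served multiserver queues with regularly varying job
sizes. The numbers of servers and the tail indices are arbitrary, and the
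only condition on the loads is stability. The exponent is computed by a
finite recursion along the network. When a burst of upstream traffic loads
a station to an integer level, big jobs combine with fluctuations on the
central limit scale. In a network this can happen repeatedly. In a line of
$n$ stations the exponent can be attained by a scenario with $n$ different
polynomial time scales, and it is then a polynomial of degree $n$ in the
tail indices.
\end{abstract}

\section{Introduction}

Spare servers protect a queue against heavy-tailed job sizes: a big job
takes one server out of use, and the others may still keep up with the
traffic. For an isolated station this effect has been studied at length
\cite{Whitt00,SV,FK06,FK12}. Suppose that there are $s$ servers, that job
sizes are regularly varying with index $\alpha>1$, and that the load $\rho$
is not an integer. Foss and Korshunov \cite{FK12} showed that the tail of
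the steady-state delay then has exponent $(s-\lfloor\rho\rfloor)(\alpha-1)$.
Blanchet and Murthy \cite{BM} treated the integer case $s=2$, $\rho=1$, and
found a further mechanism. One very big job can leave the other server
critically loaded for so long that ordinary fluctuations produce the delay.

The published results for networks concern either single-server stations or
global quantities, such as the time needed to empty the network, which are
governed by one big job \cite{Wolfson,SWS,HS,BF,BFL}. They do not say how
heavy the delay is at a multiserver station fed by other multiserver
stations. The input of such a station has bursts of many possible rates.
Any one of these rates may load the station to an integer level, even when
its mean load is small.

We answer this question for every network in which each upstream station has
a single route to the station of interest. This includes tandem lines, with
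or without cross traffic, and trees with merging and random splitting. We
prove that the steady-state waiting time $W$ satisfies
\begin{equation}\label{intro}
\Pr\{W>b\}=b^{-\kappa+o(1)}\qquad\text{as } b\to\infty,
\end{equation}
with an explicit $\kappa$, for all numbers of servers, all tail indices and
all stable loads. In particular, $\kappa$ is the threshold for the existence
of moments of $W$.

The formula contains a phenomenon that needs both a network and several
servers. A station can collect the fluctuations of its input while some of
its servers are blocked. When these servers come back, it releases its
backlog as a shorter and faster burst, and the next station can do the same
with that burst. As an example, take three stations in tandem with arrival
rate below $1$. The first has one server of rate $1$, the second has two
servers of rate $1$, and the third has two servers of rate $2$. Let the tail
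indices be $1.01$, $1.1$ and $1.75$. In isolation, the third station would
have exponent $1.5$. Without the collect-and-release mechanism the recursion
gives $1.045$. The true exponent is
\[
\kappa=\alpha_2\bigl(\alpha_1(\alpha_1+\alpha_2-1)+\alpha_3-2\bigr)=0.958\ldots,
\]
so the mean delay is infinite.

The result has two limitations. It is logarithmic, so for one station it is
less precise than \cite{FK12,BM}, and it does not decide the moment of order
exactly $\kappa$. It also does not cover feedback, or parallel routes,
upstream of the station of interest.

Section \ref{sec-main} states the theorem and explains it. The lower and
upper bounds are proved in Sections \ref{sec-lb} and \ref{sec-ub}, both by
induction along the network. Passing bounds on burstiness from node to node
is the idea of stochastic network calculus \cite{YS,SS}. The new ingredient
is a family of such bounds, indexed by a rate and a dual parameter, which
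loses nothing in the exponent when it passes through a multiserver station.

\section{The main result and its intuition}\label{sec-main}

A \emph{stream} is a stationary point process on $\mathbb R$ with a constant
long-run rate. Multiple points are allowed, and $D(u,v]$ is the number of
points of the stream $D$ in $(u,v]$. We consider the streams that are built
by finitely many of the following operations, each with its own independent
randomness.
\begin{itemize}
\item A \emph{source} is a stationary renewal process.
\item \emph{Thinning} keeps each point of a stream independently with
probability $q\in(0,1)$.
\item \emph{Merging} superposes two streams built from disjoint parts of the
network.
\item A \emph{station} serves a stream in order of arrival, with $s$
identical servers and i.i.d.\ job sizes. Its departures form a new stream.
\end{itemize}
The parameters may differ from one operation to the next.

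\begin{assumption}\label{a1}
The interarrival times of each source are positive and non-constant, and
have finite moments of all orders.
\end{assumption}

\begin{assumption}\label{a2}
At each station the job size $V>0$ has mean $1/\mu$, and
$\bar B(z):=\Pr\{V>z\}$ is regularly varying with index $-\alpha$, where
$\alpha>1$. The rate of the input stream is less than $s\mu$.
\end{assumption}

Each station is in its minimal stationary regime, given by Loynes'
construction \cite[Section 2.3]{BB}. At a station with input rate $\lambda$,
let $Q(t)$ be the number of waiting jobs. The waiting time $W$ is defined by
letting $\lambda\Pr\{W>b\}$ be the expected number of jobs that arrive in
$(0,1]$ and wait longer than $b$. For $x>0$ we write
\[
\ba=\alpha\wedge2,\qquad d(x)=\min\{d\in\mathbb Z_+:(s-d)\mu<x\}.
\]
Thus $d(x)$ servers must be blocked for an input of rate $x$ to overload the
station.

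\begin{definition}\label{def}
Each stream has a finite set of \emph{bursts} $(x,\gamma,c)$, with
\emph{rate} $x$, \emph{index} $\gamma\in(1,2]$ and \emph{cost} $c\ge0$.

A source of rate $\lambda$ has the single burst $(\lambda,2,0)$. Thinning
turns $(x,\gamma,c)$ into $(qx,\gamma,c)$. Merging turns each pair of
bursts, one from each stream, into
$(x_1+x_2,\gamma_1\wedge\gamma_2,c_1+c_2)$. A station turns each input burst
$(x,\gamma,c)$ into all of the following that apply, where $d=d(x)$.
\begin{itemize}
\item[(S1)] If $x\ge s\mu$: the burst $(s\mu,\ba,c)$.
\item[(S2)] If $x<s\mu$: the burst $\bigl(x,\ \gamma\wedge(1+d(\alpha-1)),\ c\bigr)$.
\item[(S3)] If $x<s\mu$: the burst $\bigl(s\mu,\ \ba,\ c+d(\alpha-1)\bigr)$.
\item[(S4)] If $x=(s-m)\mu$ for an integer $m\ge1$: with
$\beta=\gamma\wedge\alpha$, the bursts
\[
\bigl(x+p\mu,\ \ba,\ \beta(c+m(\alpha-1))+p(\beta-1)\bigr),\qquad p=1,\dots,m.
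\]
\end{itemize}
\end{definition}

By induction, the smallest burst rate of a stream is its mean rate. Some
burst of that rate has cost zero, and every burst of a larger rate has
positive cost.

\begin{theorem}\label{main}
Let Assumptions \ref{a1} and \ref{a2} hold, and consider a station with
parameters $s,\mu,\alpha$. Let $\kappa$ be the minimum, over the bursts
$(x,\gamma,c)$ of its input, of the numbers
\begin{align}
&c+d(x)(\alpha-1),\label{k1}\\
&(\gamma\wedge\alpha)\bigl(c+m(\alpha-1)\bigr)
\qquad\text{if $x=(s-m)\mu$ for an integer $m\ge0$.}\label{k2}
\end{align}
Then
\[
\lim_{b\to\infty}\frac{\log\Pr\{W>b\}}{\log b}
=\lim_{b\to\infty}\frac{\log\Pr\{Q(0)>b\}}{\log b}=-\kappa .
\]
Consequently $\E W^k$ and $\E Q(0)^k$ are finite for $0<k<\kappa$ and
infinite for $k>\kappa$.
\end{theorem}

\subsection{Comparison with earlier results}
A station fed by a source sees only the burst $(\lambda,2,0)$. If
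$\rho=\lambda/\mu$ is not an integer, \eqref{k1} is the exponent of
\cite{FK12}. If $s=2$ and $\rho=1$, then $\kappa=\ba(\alpha-1)$, in agreement
with \cite{BM}.

For two single-server stations in tandem, the second station has
\[
\kappa=\begin{cases}
\alpha_2-1,&\mu_1<\mu_2,\\
\min\{\alpha_2-1,\ (\alpha_1\wedge\alpha_2\wedge2)(\alpha_1-1)\},&\mu_1=\mu_2,\\
\min\{\alpha_2-1,\ \alpha_1-1\},&\mu_1>\mu_2.
\end{cases}
\]
This agrees with the moment conditions of \cite{Wolfson,SWS} and the tail
asymptotics of \cite{HS,BF}. Central limit effects at equal service rates
appear already in Baccelli and Foss \cite{BF}. The merging rule, in which
rates and costs add, leads to knapsack problems like those of Zwart, Borst
and Mandjes \cite{ZBM} for on-off flows.

\subsection{Intuitive discussion of Theorem \ref{main}}
This subsection is heuristic and is not used in the proofs. A burst
$(x,\gamma,c)$ is a window of length $T$, seen with probability about
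$T^{-c}$, in which the stream has rate $x$ and fluctuations of size
$T^{1/\gamma}$. Blocking one server for a time of order $T$ has probability
about $T^{-(\alpha-1)}$.

In (S1) the burst saturates the station. The output then has the rate and
the fluctuations of the servers. In (S3), $d$ big jobs overload the station,
and the backlog leaves at full speed when they finish.

In (S2) the burst passes through, but it may become rougher. A window of
length $T$ typically contains $d$ overlapping jobs of size $y$ when
$(T/y)\,y^{-d(\alpha-1)}\approx1$. These jobs hold back about $y$ others and
then release them.

In (S4), $m$ big jobs make the station critical for a time $T$, and it
collects a backlog $y=T^{1/\beta}$. If $p$ of these jobs end within a time
$y$ of a given instant, the station emits a burst of length $y$ and rate
$x+p\mu$. The probability is
\[
T^{-c-m(\alpha-1)}(y/T)^p=y^{-\beta(c+m(\alpha-1))-p(\beta-1)}.
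\]
At the last station only the backlog matters, which gives \eqref{k1} and
\eqref{k2}.

Suppose that all the tail indices are equal, or that all are at least $2$.
Then $\beta=\ba$, and the burst in (S4) has no larger rate and no smaller
cost than the one in (S3). So (S4) matters when heavier tails lie upstream
of lighter ones. In that case it can be needed at every intermediate
station.

\begin{corollary}\label{cor}
Consider $n\ge2$ stations in tandem, fed by a source of rate less than $1$.
Station $1$ has one server of rate $1$, and station $j\ge2$ has two servers
of rate $2^{j-2}$. Suppose that $\alpha_j-1\ge8(\alpha_{j-1}-1)$ for
$j\ge2$, and that $\alpha_n<2$. Put $c_1=\alpha_1-1$ and
$c_j=\alpha_{j-1}(c_{j-1}+\alpha_j)-1$. Then station $n$ has exponent
\[
\kappa=\alpha_{n-1}(c_{n-1}+\alpha_n-1),
\]
a polynomial of degree $n$ in $\alpha_1,\dots,\alpha_n$.
\end{corollary}

\begin{proof}
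Write $e_j=\alpha_j-1$. We show by induction that the fastest bursts leaving
station $j$ have rate $2^{j-1}$, index $\alpha_j$ and least cost
$c_j\le2e_j$. This is clear for $j=1$. At station $j\ge2$, every input burst
has $d=2$, and only the fastest ones give an integer load, with $m=1$. So
(S3) gives the least cost $2e_j$, while (S4) gives
\[
c_j=(1+e_{j-1})(c_{j-1}+e_j)+e_{j-1}\le e_j+5e_{j-1}<2e_j.
\]
Finally, $\kappa=\min\{2e_n,\ c_n-e_{n-1}\}=c_n-e_{n-1}$.
\end{proof}

The scenario that attains this exponent has one big job at each station. At
station $j\ge2$ the job has size $b^{\alpha_{j-1}\cdots\alpha_{n-1}}$, and
at station $1$ it has the same order of size as at station $2$. Together
with $b$ itself, this makes $n$ time scales.

\subsection{Estimates for one station}
At a given station, let $A$, $S$ and $D$ count arrivals, service starts and
departures. On every interval, $S$ and $D$ differ by at most $s$. We call the
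station \emph{full} when all its servers are busy. An event is
\emph{negligible} if its probability decays faster than every power of the
scale under consideration. The letter $C$ denotes constants that may change
from line to line.

The next two lemmas are proved in Appendix \ref{app}. They hold
conditionally on the input stream, uniformly in its realization.

\begin{lemma}\label{lem-noise}
Fix $\ve>0$. Outside an event that is negligible as $N\to\infty$, the
following hold for all $-N\le u\le v\le N$ and $z\ge1$. If $j\ge0$ given
jobs are in service throughout $(u,v)$, then
\begin{equation}\label{E1}
S(u,v]\le(s-j)\mu(v-u)+N^\ve(v-u+1)^{1/\ba}.
\end{equation}
If the station is full throughout $(u,v)$, and $B_z$ is the total service
given during $(u,v)$ to jobs of size greater than $z$, then
\begin{equation}\label{E2}
S(u,v]\ge\mu\bigl(s(v-u)-B_z\bigr)-N^\ve\bigl(z+\sqrt{v-u}\,\bigr).
\end{equation}
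\end{lemma}

\begin{lemma}\label{lem-jobs}
All moments of $S(0,1]$ are bounded. Let $I_1,\dots,I_n$ be intervals of
lengths $\ell_i\ge1$, and let $z_i\ge1$. The probability that there are $n$
distinct jobs, the $i$th of size greater than $z_i$ and in service at some
time in $I_i$, is at most
\[
C\prod_{i=1}^n(\ell_i+z_i)\bar B(z_i).
\]
If the $i$th job is required to depart in $I_i$, then $\ell_i+z_i$ can be
replaced by $\ell_i$. For jobs that start after a fixed time, the same
bounds hold conditionally on the history up to that time.
\end{lemma}

We record two consequences. Cover an interval of length $\ell\ge z$ by
intervals of length $z$. The probability that $d$ jobs of size greater than
$z$ are simultaneously in service somewhere in it is then at most
\begin{equation}\label{cluster}
C(\ell/z)\bigl(z\bar B(z)\bigr)^d.
\end{equation}
Also, for every stream, the number of points in $(0,1]$ has finite moments
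of all orders. Hence, outside a negligible event,
\begin{equation}\label{count}
\text{no unit interval in $[-N,N]$ contains more than $N^\ve$ points.}
\end{equation}
For this reason it never matters below whether an interval includes its
endpoints.

We also use the functional central limit theorem
\cite[Chapter 4]{Whitt02}. There is a function $a(T)=T^{1/\ba+o(1)}$ such
that $a(T)^{-1}\sum_{i\le Tt}(V_i-1/\mu)$ converges in the $J_1$ topology to
a centred stable L\'evy process $Z(t)$ of index $\ba$. For $t>0$ the law of
$Z(t)$ has support $\mathbb R$.

\section{Proof of the lower bound}\label{sec-lb}

We first make the meaning of a burst $(x,\gamma,c)$ of a stream $D$ precise.
For $\ve,\ve'>0$ and $\theta\in(0,1/4)$, consider the following conditions.
\begin{itemize}
\item[(R1)] $D(u,v]\ge x(v-u)-T^{1/\gamma+\ve}$ for all $-T\le u\le v\le T$.
\item[(R2)] $D(0,t]\ge xt+T^{1/\gamma-\ve}$ for all $t\in[\theta T,T]$.
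\item[(R3)] For some $\sigma\in[0,\theta T]$, we have
$D(\sigma,t]\ge x(t-\sigma)+T^{1/\gamma+\ve'}$ for all $t\in[2\theta T,T]$.
\end{itemize}
The burst is of \emph{type I} if, for all $\ve$ and $\theta$, conditions
(R1) and (R2) hold together with probability at least $T^{-c-\ve}$ for all
large $T$. It is of \emph{type II} if, for all $\ve$ and $\theta$, there is
$\ve'>0$ for which the same is true of (R1) and (R3). It is \emph{realized}
if it is of one of these types. We call the last term in (R2) or (R3) the
\emph{excess}, and we put $\sigma=0$ for type I. It is enough to consider
small $\ve$.

\begin{proposition}\label{prop-lb}
Every burst of every stream is realized.
\end{proposition}

The following lemma treats every rule in which a station builds a backlog.

\begin{lemma}\label{lem-backlog}
Suppose that the input of a station realizes $(x,\gamma,c)$. Let
$0\le p\le m\le s$ be integers with $x\ge x':=(s-m)\mu$. Fix $\theta$, a
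small $\ve>0$ and a small constant $\delta>0$. Put
\[
y=\begin{cases}\delta T,&x>x',\\ T^{1/(\gamma\wedge\alpha)-\ve},&x=x',\end{cases}
\qquad
T'=\begin{cases}T/16,&p=0,\\ \delta y,&p\ge1.\end{cases}
\]
For all large $T$ there is $\tau\in[T/2,3T/4]$, equal to $3T/4$ if $p=0$,
such that the following hold with probability at least
$T^{-c-m(\alpha-1)-C\ve}(y/T)^p$.
\begin{itemize}
\item[1)] The input satisfies {\rm(R1)}, and $Q(t)\ge y$ for $t\in[T/2,\tau]$.
\item[2)] If $n:=s-m+p\ge1$, then the departure stream, with the origin moved
to $\tau+2T'$, satisfies {\rm(R1)} and {\rm(R2)} at scale $T'$, with rate
$n\mu$ and index $\ba$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on an input that satisfies \eqref{count} and the conditions of its
type, with parameters $\ve/2$ and $1/16$. We use Lemma \ref{lem-noise} with
$N=2T$ and an exponent much smaller than $\ve$. Its exceptional event can be
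subtracted at the end.

\smallskip\noindent\emph{Step 1: Placing $m$ big jobs.}
Let $z=T^\ve$. By (R1) and \eqref{count}, there is a set
$\mathcal U\subset[-T,-T/2]$ of at least $T^{1-3\ve}$ arrival times that are
more than $z$ apart. Choose distinct $u_1,\dots,u_m\in\mathcal U$, and call
the first job to start in $[u_i,u_i+z)$ the $i$th \emph{planted} job. We
prescribe that its size lies in
\[
J_i=(\tau-u_i,\ \tau-u_i+T'-z]\quad(i\le p),\qquad J_i=(3T,4T]\quad(i>p).
\]
Then $p$ planted jobs depart in $(\tau,\tau+T']$ and the others depart after
time $2T$.

The size of a job is independent of the past at the moment when it starts.
We may therefore draw these $m$ sizes in advance, condition them to lie in
the $J_i$, and pay the factor $\prod_i\Pr\{V\in J_i\}$. The other sizes
remain i.i.d., and the proof of Lemma \ref{lem-jobs} applies to them
unchanged. Fix $\eta>0$ with $\alpha(1-\eta)>1$, and put $\tau_0=\tau+2T'$.
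With conditional probability tending to one, uniformly in the $u_i$ and in
$\tau$, the jobs that are not planted satisfy the following.
\begin{itemize}
\item[(a)] None of size greater than $T^{1-\eta}$ is in service during
$[-T,T]$.
\item[(b)] None of size greater than $z/2$ is in service at
$u_1,\dots,u_m$.
\item[(c)] None of size greater than $T'^{1/4}$ is in service at $\tau_0$,
and none of size greater than $T'^{1/\ba+\ve/2}$ is in service during
$[\tau_0-T',\tau_0+T']$.
\end{itemize}
There is an arrival at $u_i$, and fewer than $s$ jobs have been planted
before it. So (b) ensures that all the planted jobs exist. By (a), each
outcome arises from at most $m!$ choices of $(u_1,\dots,u_m)$.

We now sum the factors over these choices. For $p\ge1$ put
\[
f(\tau)=\sum_{u\in\mathcal U}\Pr\{\tau-u<V\le\tau-u+T'-z\}.
\]
The integral of a summand over $\tau\in[T/2,3T/4]$ is at least
\[
(T'-z)\,\Pr\{5T/8\le V+u\le3T/4\}\ge T'\bar B(T)/C,
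\]
by regular variation. Hence the average of $f$ is at least
$T'T^{-\alpha-4\ve}$. Each summand is at most $\bar B(T)$, so the sum over
distinct $u_1,\dots,u_p$ is at least $(f(\tau)-p\bar B(T))_+^p$. Each of the
other $m-p$ jobs contributes at least $T^{1-\alpha-4\ve}$. By Jensen's
inequality, the total factor, averaged over $\tau$, is at least
$T^{-m(\alpha-1)-C\ve}(y/T)^p$. For $p=0$ this bound needs no averaging.

It remains to show that 1) and 2) have conditional probability bounded away
from zero. Averaging over the input then gives a deterministic $\tau$.

\smallskip\noindent\emph{Step 2: Building the backlog.}
Let $T_1=\tau$ if $p\ge1$, and $T_1=T$ if $p=0$. All the planted jobs are in
service throughout $(0,T_1)$. If $x>x'$, then (R1) and \eqref{E1} give
$Q(t)\ge(x-x')t-o(T)\ge y$ on $[T/2,T_1]$.

Now let $x=x'$. Let $V_1,V_2,\dots$ be the sizes of the jobs that start after
$\sigma$. Put $M_k=\sum_{i\le k}(V_i-1/\mu)$ and $k_0=\lfloor xT/16\rfloor$.
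For a large constant $K_0$, we require
\begin{equation}\label{slow}
M_{k_0}\ge\bigl((2s+1)K_0+2\bigr)a(T),\qquad
\max_{k_0\le k\le2s\mu T}|M_k-M_{k_0}|\le K_0a(T).
\end{equation}
The first $k_0$ of these jobs start by time $T/3$. Indeed, if a server is
idle at some $t\in[T/8,T/3]$, then
$S(\sigma,t]\ge A(\sigma,t]\ge x(t-\sigma)\ge k_0$. Otherwise \eqref{E2} and
(a) give $S(T/8,T/3]\ge k_0$. By (a), these $k_0$ jobs have left by time
$T/2$.

Let $t\in[T/2,T_1]$ and $k=S(\sigma,t]$. Then $k\le2s\mu T$ by \eqref{E1}.
These $k$ jobs use only $s-m$ servers. At most $s$ of them are unfinished,
and by \eqref{slow} each unfinished one has size at most $2K_0a(T)+1/\mu$.
Therefore
\[
k/\mu+M_k\le(s-m)(t-\sigma)+s\bigl(2K_0a(T)+1/\mu\bigr),
\]
which gives $k\le x(t-\sigma)-\mu a(T)$. Hence
\[
Q(t)\ge A(\sigma,t]-k\ge T^{1/\gamma-\ve/2}+\mu a(T)\ge y .
\]

\smallskip\noindent\emph{Step 3: The output.}
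The station is full on $[\tau_0-T',\tau_0+T']$. For $p=0$ this follows from
Step 2. For $p\ge1$ it holds because $Q(\tau)\ge y$, while
$S(\tau,\tau+3T']<y$ by \eqref{E1} if $\delta$ is small. Exactly $m-p$
planted jobs are in service on this interval, so (R1) follows from
\eqref{E2} and (c).

Let $M'_k$ be the centred partial sums of the sizes of the jobs that start
after $\tau_0$. We require
\begin{equation}\label{fast}
M'_k\le-a(T')\qquad\text{for }\theta\mu T'/2\le k\le2s\mu T'.
\end{equation}
For $t\in[\theta T',T']$, the number $k=S(\tau_0,\tau_0+t]$ lies in this
range, by (R1) and \eqref{E1}. Since $n$ servers work on unplanted jobs
throughout, (c) gives $nt\le sT'^{1/4}+k/\mu+M'_k$. With \eqref{fast}, this
is (R2).

By the functional central limit theorem, \eqref{fast} has probability at
least $2\pi_0$ for some $\pi_0>0$. When $x=x'$, we define the sums $M'_k$
from the job with index $1+\max\{k_0,S(\sigma,\tau_0]\}$ onwards. By Step 2
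this changes nothing on the event considered, and it makes \eqref{fast}
independent of $V_1,\dots,V_{k_0}$. Choose $K_0$ so that the second condition
in \eqref{slow} has probability at least $1-\pi_0$. The first condition has a
positive limiting probability. So \eqref{slow} and \eqref{fast} hold together
with probability bounded away from zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lb}]
We use induction on the construction of the stream.

\smallskip\noindent\textbf{Case 1: Sources.}
The burst $(\lambda,2,0)$ is of type I, by the functional central limit
theorem for renewal processes.

\smallskip\noindent\textbf{Case 2: Thinning.}
Let $\ve_0>0$ be arbitrary. By \eqref{count} and Hoeffding's inequality,
outside a negligible event, thinning multiplies the count of every
subinterval of $[-T,T]$ by $q$, up to an error $T^{1/2+\ve_0}$. As
$\gamma\le2$, this preserves (R1) and (R3), after adjusting $\ve$ and $\ve'$.

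For (R2), Donsker's theorem shows that the following has probability bounded
away from zero: at least $qk$ of the first $k$ points after time $0$ are
kept, for all $k\in[\theta xT,2xT]$. Apply this with
$k=\lceil xt+T^{1/\gamma-\ve/2}\rceil$. So the type is preserved.

\smallskip\noindent\textbf{Case 3: Merging.}
The two streams are independent, so the probabilities multiply and the
bounds (R1) add. If both bursts are of type I, the bounds (R2) add too.
Otherwise number them so that $\gamma_1\le\gamma_2$, with the first of type
II in case of equality. Use only (R1) for the second stream, with $\ve$ so
small that its error is of smaller order than the excess of the first.

\smallskip\noindent\textbf{Case 4: Rules (S1), (S3) and (S4).}
Apply Lemma \ref{lem-backlog} with $m=p=0$ for (S1), with $m=p=d(x)$ for
(S3), and with the given $m,p$ for (S4). In the first two cases $T'$ is a
constant multiple of $T$. In the third, $T'=\delta T^{1/\beta-\ve}$. In each
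case the probability is at least $T'^{-c'-C\ve}$, where $c'$ is the cost
given in Definition \ref{def}. By stationarity, these bursts are of type I.

\smallskip\noindent\textbf{Case 5: Rule (S2).}
Put $e=d(\alpha-1)$ and $\gamma'=\gamma\wedge(1+e)$. Fix $x_1\in(x,s\mu)$,
and $\eta\in(0,1/8)$ with $\alpha(1-3\eta)>1$. Let $1/(1+e)<\zeta<1$. By
Lemma \ref{lem-jobs} and \eqref{cluster}, the following holds outside an
event of conditional probability $T^{-\eta'}$, where $\eta'>0$ depends on
$\zeta$. During $[-T,T]$, no job of size greater than $T^{1-3\eta}$ is in
service, and no $d$ jobs of size greater than $T^\zeta$ are in service
together.

Since $(s-d+1)\mu\ge x$, estimate \eqref{E2} now shows that on every full
interval $(u,v)\subset[-T,T]$,
\begin{align}
S(u,v]&\ge x_1(v-u)\qquad\text{if }v-u\ge T^{1-2\eta},\label{longfull}\\
S(u,v]&\ge x(v-u)-\Delta,\qquad
\Delta:=T^{\ve_0}\bigl(T^\zeta+T^{1/2-\eta}\bigr).\label{anyfull}
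\end{align}
Here $\ve_0>0$ is as small as we like. For arbitrary $u\le v$, let $v'$ be
the supremum of the times in $[u,v]$ at which a server is idle, and let
$v'=u$ if there are none. Then
\begin{equation}\label{last}
S(u,v]\ge A(u,v']+S(v',v],
\end{equation}
and $Q(u)$ may be added to the right side if $v'>u$. For
$\zeta\le1/\gamma'+\ve/2$, the bounds \eqref{anyfull} and \eqref{last} carry
(R1) from the input, with parameter $\ve/2$, to the output.

Suppose first that $1+e>\gamma$. Choose $\zeta<1/\gamma$, so that $\Delta$ is
of smaller order than the input excess when $\ve$ and $\ve_0$ are small. Use
the input with parameter $\theta/2$, and let $[t_1,T]$ be the range on which
its excess holds. Apply \eqref{last} to $(\sigma,t]$, where $t\ge2t_1$. If
$v'>t_1$, the output inherits the input excess, up to $\Delta+s$. If
$v'\le t_1$, then \eqref{longfull} and (R1) give an excess of order $T$. So
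the type is preserved.

Suppose now that $1+e\le\gamma$. We show that the output burst is of type II.
Take $\zeta=1/\gamma'+\ve/2$, and let $\ve'$ be much smaller than $\ve$ and
$\eta'$. Put $Y=T^{1/\gamma'+2\ve'}$, and condition on an input that
satisfies (R1) with parameter $\ve'$.

Divide $[0,\theta T]$ into blocks of length $3Y$. The first third of each
block contains at least $2k$ arrivals, where $k=\lfloor xY/4\rfloor$. Call a
block successful if $d$ of its first $k$ arrivals have size greater than
$3Y$. These events are independent and have probability $Y^{-e+o(1)}$. So
some block is successful with probability at least $T^{-C\ve'}$.

In a successful block there are two possibilities. Either the first $k$
arrivals have not all started by the end of the first third, and then at
least $k$ jobs are waiting. Or $d$ servers are blocked during the other two
thirds, and then (R1) and \eqref{E1} give a queue of order $Y$ at the end of
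the block. Hence the event
\[
E=\{Q(\sigma)\ge Y/C\text{ for some }\sigma\in[0,\theta T]\}
\]
has conditional probability at least $T^{-C\ve'}$, which is much larger than
$T^{-\eta'}$.

The event $E$ is determined by the input and the jobs that start by time
$\theta T$. Given these, with probability tending to one, no $d$ later jobs
of size greater than $T^{1/\gamma'+\ve'/2}$ are in service together before
time $T$. The earlier jobs have left by time $3\theta T/2$. So
\eqref{anyfull} holds on $[3\theta T/2,T]$ with $\Delta=o(Y)$.

Apply \eqref{last} to $(\sigma,t]$, where $t\ge2\theta T$. If
$v'\ge3\theta T/2$, the excess is at least $Q(\sigma)-o(Y)$. Otherwise it is
of order $T$, by \eqref{longfull}. This proves (R3).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Apply Lemma \ref{lem-backlog} with $p=0$ to a burst that attains $\kappa$.
Take $m=d(x)$ for \eqref{k1}, and the given $m$ for \eqref{k2}. With
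probability at least $y^{-\kappa-C\ve}$, the queue is at least $y$ throughout
$[T/2,3T/4]$. This gives the bound for $Q(0)$.

On the same event, at least $xT/5$ jobs arrive in this interval. By
\eqref{E1} and \eqref{count}, each of them waits at least $y/C$. Taking
expectations gives $\Pr\{W\ge y/C\}\ge y^{-\kappa-C\ve}$.
\end{proof}

\section{Proof of the upper bound}\label{sec-ub}

For a stream $D$ and numbers $x,r\ge0$, define the following minima over the
bursts $(x_0,\gamma,c)$ of $D$, with $\min\emptyset=\infty$:
\begin{align*}
c_D(x)&=\min\{c:x_0\ge x\},\\
K_D(x,r)&=\min\bigl(\{c+r:x_0>x\}\cup\{\gamma(c+r):x_0=x\}\bigr).
\end{align*}
Note that
\begin{equation}\label{Kbasic}
r\le K_D(x,r)\le2\bigl(c_D(x)+r\bigr).
\end{equation}

\begin{proposition}\label{prop-ub}
Let $D$ be a stream, let $x,r\ge0$ and $\ve>0$, and let $K\le K_D(x,r)$ be
finite and nonnegative. There is a constant $C$ such that, for all
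$1\le y\le T$,
\begin{equation}\label{U}
\Pr\bigl\{D(-t,0]\ge xt+y\text{ for some }t\le T\bigr\}\le C\,T^{r+\ve}y^{-K}.
\end{equation}
\end{proposition}

The parameter $r$ is the price that the rest of the network pays for using a
long window. Allowing every $r$ is what makes the induction close. The proof
has four parts. Part 1) fixes conventions, and Part 2) treats the operations
other than stations. Part 3) estimates the probability of a long full
period, and Part 4) applies this to departures. The theorem is deduced in
Part 5).

\subsection*{Part 1) Conventions}
Put $N=T^H$, where $H\ge2$ is chosen in Part 3) and does not depend on
$\ve$. We write $f\lesssim g$ if $f\le C_\ve N^{C\ve}g$, where $C$ does not
depend on $\ve$. As $\ve$ is arbitrary, it suffices to prove \eqref{U} with
$\lesssim$. Negligible events are discarded throughout.

The bound is trivial if $y\lesssim1$, so we may assume that $y$ exceeds any
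fixed power $N^{C\ve}$. Splitting a variable into dyadic ranges costs only a
factor $\log N$. We may therefore assume that $t\in[\tau,2\tau)$ for a fixed
$\tau\le T$, and then $y\lesssim\tau$ by \eqref{count}. The aim is to prove
the bound $\tau^ry^{-K}$.

The induction hypothesis \eqref{U} may also be used when $y\lesssim T$, by
replacing $y$ with $y\wedge T$. If the exponent of an upstream event is
infinite, that event is negligible, and we omit such cases.

We use two elementary inequalities. For $c\ge0$ and $g\ge1$,
\begin{equation}\label{G}
y^g\lesssim\tau\quad\Longrightarrow\quad
\tau^{-c}\lesssim\tau^ry^{-g(c+r)} .
\end{equation}
The case $g=1$ is always available. Next, for $e>0$, $g\ge0$ and
$1\le y\lesssim L$,
\begin{equation}\label{star}
L^{-g}\min\{1,Ly^{-1-e}\}\lesssim y^{-\min\{(1+e)g,\ g+e\}} .
\end{equation}
Indeed, on $L\ge y$ the left side is largest at $L=y$ or at $L=y^{1+e}$.

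Finally, suppose that \eqref{U} is known for $D$ at all rates below $x>0$.
Choose $\delta>0$ so that $[x-2\delta,x)\subset(0,\infty)$ contains no burst
rate. Then $K_D(x-2\delta,0)=c_D(x)$, and therefore
\begin{equation}\label{weak}
\Pr\bigl\{D(-t,0]\ge(x-\delta)t\text{ for some }t\in[L,4L]\bigr\}
\le C_\ve L^{-c_D(x)+\ve}.
\end{equation}

\subsection*{Part 2) Sources, thinning and merging}
For a source, Rosenthal's inequality gives
$D(-t,0]\le\lambda t+N^\ve\sqrt{t+1}$ for all $t\le N$, outside a negligible
event. So the event in \eqref{U} does not occur if $x>\lambda$, and it forces
$y^2\lesssim\tau$ if $x=\lambda$. For $x\le\lambda$, apply \eqref{G} with
$c=0$.

Let $D$ be a thinning of $A$. By \eqref{count} and Hoeffding's inequality,
$D(-t,0]\le qA(-t,0]+N^\ve\sqrt{t+1}$. If the last term is at most $y/2$, we
apply \eqref{U} to $A$ at rate $x/q$. Otherwise $y^2\lesssim\tau$, and we use
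\eqref{weak} for $A$ at rate $x/q$, followed by \eqref{G} and
\eqref{Kbasic}.

Let $D=D_1+D_2$, and let $\delta>0$ be small. Let $x_i$ be the least burst
rate of $D_i$ with $D_i(-t,0]<(x_i+\delta)t$. By \eqref{U}, it exists outside
a negligible event. Put $c_i=c_{D_i}(x_i)$. Each value of $x_i$ implies an
event for $D_i$ of probability $\lesssim\tau^{-c_i}$. To see this, apply
\eqref{U} at a rate just above the preceding burst rate. If there is no
preceding rate, then $c_i=0$.

We have $x_1+x_2>x-2\delta$. As there are finitely many burst rates, this
means $x_1+x_2\ge x$ for small $\delta$. If $x_1+x_2>x$, the probability is
$\lesssim\tau^{-c_1-c_2}$ and $K_D(x,r)\le c_1+c_2+r$, so \eqref{G} applies.

If $x_1+x_2=x$, then one of the streams, say the first, satisfies
$D_1(-t,0]\ge x_1t+y/2$. Apply \eqref{U} to it with parameter $r+c_2$. By
independence, the probability is
\[
\lesssim\tau^{r+c_2}y^{-K_{D_1}(x_1,r+c_2)}\,\tau^{-c_2}.
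\]
The merging rule gives $K_{D_1}(x_1,r+c_2)\ge K_D(x,r)$, as required.

\subsection*{Part 3) Long full periods}
Consider a station whose input $A$ satisfies Proposition \ref{prop-ub}. For
$0\le t\le T$, let $-t'$ be the beginning of the full period that contains
$-t$, with $t'=t$ if the station is not full at $-t$. Put $\ell=t'-t$. No job
is waiting just before $-t'$, so
\begin{equation}\label{flow}
A(-t',0]=S(-t',-t]+S(-t,0]+Q(0).
\end{equation}

We first rule out $t'>N$. Suppose that $t'\in[L,2L)$ with $L\ge N/2$, and let
$\eta>0$ be small. By \eqref{E2}, used at scale $2L$, either a job of size
greater than $L^{1-\eta}$ is in service during $[-2L,0]$, or
$A(-t',0]\ge(s\mu-o(1))t'$. Both events have probability $O(L^{-\eta'})$ for
a fixed $\eta'>0$. This follows from Lemma \ref{lem-jobs}, from \eqref{weak},
and from $c_A(s\mu)>0$. Sum over dyadic $L$, and choose $H$ with
$H\eta'\ge K$. The event $t'>N$ then has probability $O(T^{-K})$, and we
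discard it.

Now suppose that $t'\in[L,2L)$, $L\ge N^{3\ve}$ and $\ell\ge\delta_1t'$,
where $\delta_1>0$ is a constant. Call a job \emph{long} if its size exceeds
$LN^{-2\ve}$ and it is in service at some time in $(-t',-t)$. Let $m$ be the
number of long jobs. By Lemma \ref{lem-jobs},
\begin{equation}\label{many}
\text{the case $m\ge s$ has probability }\lesssim L^{-s(\alpha-1)}.
\end{equation}
For $m<s$, put $x'=(s-m)\mu$. Let $m\ell-U$ be the total service given to the
long jobs during $(-t',-t)$, so that $U\ge0$. Let $p$ be the number of long
jobs that have left by time $0$. Each of these leaves during $[-(U+t),0]$.
By \eqref{E2},
\begin{equation}\label{fluid}
S(-t',-t]\ge x'\ell-o(L).
\end{equation}
The following exponent accounts for the fluctuations of the station itself,
as well as those of its input:
\begin{equation}\label{Khat}
\hat K(x,r)=\min\bigl\{K_A(x,r),\ \alpha(c_A(x)+r),\ c_A(x)+r+\alpha-1\bigr\}.
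\end{equation}
Equivalently, $\hat K(x,r)$ is a minimum over the input bursts
$(x_0,\gamma,c)$ with $x_0\ge x$. A burst contributes $c+r$ if $x_0>x$, and
$\min\{(\gamma\wedge\alpha)(c+r),\,c+r+\alpha-1\}$ if $x_0=x$.

\begin{lemma}\label{lem-long}
Fix $p\le m<s$, $L$, $1\le G\lesssim L$ and $N^{3\ve}\le w\lesssim L$.
Consider the event that the situation above occurs for some $t$, with
$U+t\le G$, and that
\[
A(-t',0]\ge S(-t',-t]+x't+y_0
\]
for some $y_0\ge0$ with $\mu U+y_0\ge w$. For every $r'\ge0$, its probability
is
\begin{equation}\label{master}
\lesssim L^{-m(\alpha-1)}(G/L)^p\,
\min\bigl\{L^{-c_A(x')},\ L^{r'}w^{-\hat K(x',r')}\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Given the input, Lemma \ref{lem-jobs} bounds the probability of the long jobs
by the factor $L^{-m(\alpha-1)}(G/L)^p$. Put $c=c_A(x')$. By \eqref{fluid},
$A(-t',0]\ge x't'-o(L)$. This input event has probability $\lesssim L^{-c}$
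by \eqref{weak}, which proves the first bound.

If $w\le N^{2\ve}\sqrt L$, the second bound follows from the first, by
\eqref{G} and \eqref{Kbasic}. Otherwise put $z=(w\wedge L)N^{-2\ve}$. Suppose
that the long jobs are the only jobs of size greater than $z$ in service
during $(-t',-t)$. Then \eqref{E2} gives
$S(-t',-t]\ge x'\ell+\mu U-w/2$, and hence $A(-t',0]\ge x't'+w/2$. By
\eqref{U}, this input event has probability
$\lesssim L^{r'}w^{-K_A(x',r')}$.

If there is one more such job, Lemma \ref{lem-jobs} multiplies the first
bound by $\min\{1,Lw^{-\alpha}\}$. Now apply \eqref{star} with $e=\alpha-1$
and $g=c+r'$.
\end{proof}

\subsection*{Part 4) The departure stream}
We begin by comparing the exponents of the input $A$ and the output $D$.

\begin{lemma}\label{lem-alg}
\begin{itemize}
\item[1)] Let $0<x<s\mu$, $c=c_A(x)$ and $e=d(x)(\alpha-1)$. Then
\[
K_D(x,r)\le\min\{K_A(x,r),\ (1+e)(c+r),\ c+r+e,\ s(\alpha-1)+r\}.
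\]
\item[2)] Let $1\le p\le m<s$ and $x'=(s-m)\mu$, with $c_A(x')<\infty$. Then
$D$ has a burst $(x^*,\ba,c^*)$ with
\[
x^*\ge x'+p\mu,\qquad c^*\le\hat K\bigl(x',m(\alpha-1)+p\bigr)-p.
\]
\item[3)] Let $1\le m<s$ and $x=(s-m)\mu$. Then
$K_D(x,r)\le\hat K\bigl(x,m(\alpha-1)+r\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
1) An input burst of rate greater than $x$ gives an output burst of rate
greater than $x$ and of the same cost, by (S1) or (S2). To an input burst of
rate $x$, apply (S2) and (S3). For the last term, apply (S3) to a burst of
cost zero.

2) Take an input burst $(x_0,\gamma,c)$ that attains $\hat K$. If $x_0>x'$,
then (S1) or (S3) gives rate $s\mu$ at cost at most $c+m(\alpha-1)$. If
$x_0=x'$, the two possible values of $\hat K-p$ are the costs in (S4) and
(S3).

3) Here $e=(m+1)(\alpha-1)$. By 1), only the middle term of \eqref{Khat}
needs an argument. It is at least $\alpha(c+r)+m(\alpha-1)$. This is the
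value at $g=\alpha$ of the affine function $g\mapsto g(c+r)+1+e-g$. Since
$1\le\alpha\le1+e$, it is at least $\min\{c+r+e,\,(1+e)(c+r)\}$.
\end{proof}

We now prove \eqref{U} for $D$. The case $x=0$ follows from \eqref{G} with
$c=0$. Let $0<x<s\mu$, and suppose that $D(-t,0]\ge xt+y$. By \eqref{flow},
\begin{equation}\label{flow2}
A(-t',0]\ge S(-t',-t]+xt+y/2 .
\end{equation}
Put $c=c_A(x)$, and choose $\delta_1\in(0,1/2)$ so that $x\delta_1$ is less
than the $\delta$ in \eqref{weak}.

\smallskip\noindent\textbf{Case 1: $\ell<\delta_1t'$.}
Then $t'\le4\tau$. If $S(-t',-t]\ge x\ell-y/4$, then
$A(-t',0]\ge xt'+y/4$, and we use \eqref{U} for $A$ and Lemma
\ref{lem-alg}, 1).

Otherwise, apply \eqref{E2} with $z=yN^{-2\ve}$. Either $y^2\lesssim\tau$, or
$d(x)$ jobs of size greater than $z$ are in service together at some time in
$[-4\tau,0]$. Moreover $A(-t',0]\ge(x-\delta)t'$, an event of probability
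$\lesssim\tau^{-c}$. In the first alternative, \eqref{G}, \eqref{Kbasic} and
Lemma \ref{lem-alg}, 1) finish the proof. In the second, \eqref{cluster}
gives the bound $\tau^{-c}\min\{1,\tau y^{-1-e}\}$, where $e=d(x)(\alpha-1)$.
We conclude by \eqref{star} with $g=c+r$, and Lemma \ref{lem-alg}, 1).

\smallskip
In the remaining cases $\ell\ge\delta_1t'$, and we use the notation of
Part 3). Note that $y\lesssim\tau\lesssim L$. If $m\ge s$, we are done by
\eqref{many}, \eqref{G} and Lemma \ref{lem-alg}, 1). So let $m<s$.

\smallskip\noindent\textbf{Case 2: $x'>x$.}
By \eqref{fluid} and \eqref{flow2}, $A(-t',0]\ge xt'+L/C$. By \eqref{U} for
$A$, and since $K_A(x,r)\ge r$, the probability is
\[
\lesssim L^{r-K_A(x,r)}\lesssim\tau^{r-K_A(x,r)}\lesssim\tau^ry^{-K}.
\]

\smallskip
From now on $x'\le x$, so $m\ge1$. Lemma \ref{lem-long} applies with
$y_0=(x-x')t+y/2$. We split into dyadic ranges, so that $G$ is within a
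factor $2$ of $U+t$, and $w$ is within a factor $2$ of $\mu U+y_0$. In
particular $y\lesssim w$. There are $m-p$ long jobs in service throughout
$(-t,0)$, so \eqref{E1} gives
\begin{equation}\label{cap}
x'+p\mu\ge x,\qquad\text{and}\qquad y^{\ba}\lesssim\tau
\ \text{ if }\ x'+p\mu=x.
\end{equation}

\smallskip\noindent\textbf{Case 3: $x'<x$.}
Then $p\ge1$ and $\tau\le G\lesssim w$. Take $r'=m(\alpha-1)+p$ in
\eqref{master}. By Lemma \ref{lem-alg}, 2), the probability is
\[
\lesssim G^pw^{-p-c^*}\lesssim\tau^{-c^*}.
\]
If $x^*>x$, then $K\le c^*+r$. If $x^*=x$, then $K\le\ba(c^*+r)$, and
$y^{\ba}\lesssim\tau$ by \eqref{cap}. In both cases \eqref{G} finishes the
proof.

\smallskip\noindent\textbf{Case 4: $x'=x$ and $p=0$.}
The first bound in \eqref{master} is $\lesssim\tau^{-c-m(\alpha-1)}$, and
$y^{\ba}\lesssim\tau$ by \eqref{cap}. Lemma \ref{lem-alg}, 3), together with
\eqref{Khat} and \eqref{Kbasic}, gives
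$K\le\ba\bigl(c+m(\alpha-1)+r\bigr)$. Apply \eqref{G}.

\smallskip\noindent\textbf{Case 5: $x'=x$ and $p\ge1$.}
Replace $(G/L)^p$ by $G/L$ in \eqref{master}. Let $c^*$ be given by Lemma
\ref{lem-alg}, 2) with $p=1$, so that $K\le c^*+r$. The choices
$r'=m(\alpha-1)+1$ and $r'=m(\alpha-1)+r$ give, respectively, the bounds
\[
G\,w^{-1-c^*}\qquad\text{and}\qquad G\,L^{r-1}w^{-K}.
\]
For the second one we used Lemma \ref{lem-alg}, 3). If $U\ge t$, then
$G\lesssim w$, and the first bound is
$\lesssim y^{-c^*}\lesssim\tau^ry^{-K}$.

If $U<t$, then $G\lesssim\tau$ and $w\lesssim\tau\lesssim L$. For $r\ge1$,
the first bound is $\lesssim\tau w^{r-1-K}\lesssim\tau^rw^{-K}$. For $r\le1$,
the second bound is $\lesssim\tau^rw^{-K}$. Since $y\lesssim w$, this proves
\eqref{U} for all $x<s\mu$.

\smallskip
For $x>s\mu$, the event in \eqref{U} is excluded by \eqref{E1}. For $x=s\mu$,
it forces $y^{\ba}\lesssim\tau$ by \eqref{E1}. It also has probability
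$\lesssim\tau^{-c_D(s\mu)}$, by \eqref{weak} for $D$, which uses only rates
below $s\mu$. All output bursts of rate $s\mu$ have index $\ba$, so
$K_D(s\mu,r)=\ba(c_D(s\mu)+r)$, and \eqref{G} applies. This completes the
proof of Proposition \ref{prop-ub}. \hfill$\Box$

\subsection*{Part 5) Queue length and waiting time}
Comparing \eqref{k1} and \eqref{k2} with the description that follows
\eqref{Khat}, we see that
\begin{equation}\label{kappa}
\kappa\le s(\alpha-1),\qquad
\kappa\le\hat K\bigl((s-m)\mu,\ m(\alpha-1)\bigr)\quad(0\le m<s).
\end{equation}
Suppose that $Q(0)>b$, and apply Part 3) with $T=b$, $K=\kappa$ and $t=0$. By
\eqref{flow}, $A(-t',0]\ge S(-t',0]+b$, so $b\lesssim L$ by \eqref{count}. If
$m\ge s$, use \eqref{many}. Otherwise use Lemma \ref{lem-long} with
$y_0=w=b$, $G=2sL$ and $r'=m(\alpha-1)$. In view of \eqref{kappa}, we obtain
$\Pr\{Q(0)>b\}\lesssim b^{-\kappa}$.

Now suppose that a job arriving in $(0,1]$ waits longer than $b$. Then the
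station is full on $(1,b)$, and $S(1,b]\le Q(1)$. By \eqref{E2} with
$z=bN^{-2\ve}$, either $Q(1)\ge\mu b/2$, or at least $s$ jobs of size greater
than $z$ are in service during $(1,b)$. By the previous paragraph, Lemma
\ref{lem-jobs} and \eqref{kappa}, this has probability
$\lesssim b^{-\kappa}$. Since $A(0,1]$ has finite moments of all orders, the
expected number of such jobs is also $\lesssim b^{-\kappa}$. Hence
$\Pr\{W>b\}\lesssim b^{-\kappa}$, and Theorem \ref{main} is proved.
\hfill$\Box$

\appendix
\section{Proofs of the estimates for one station}\label{app}

Condition on the input, and list the jobs in the order in which they start
service. The starting time of a job is determined by the input and the sizes
of the earlier jobs. Its own size is independent of these. In particular, the
sizes of the jobs that start after a fixed time are i.i.d. We use Karamata's
theorem and Potter's bounds \cite[Section 1.5]{BGT}.

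\begin{proof}[Proof of Lemma \ref{lem-noise}]
Let $\ve_1$ be a small multiple of $\ve$, and put $n=N^{\ve_1/4}$. Consider
the first $N^2$ jobs that start after time $-N$. We claim that, outside a
negligible event, every block of $k$ consecutive jobs among them satisfies
\begin{align}
\sum\bigl(V_i\wedge k^{1/\ba}\bigr)&\ge k/\mu-N^{\ve_1}k^{1/\ba},\label{low}\\
\sum V_i\,I(V_i\le z)&\le k/\mu+N^{\ve_1}\bigl(z+\sqrt k\bigr)
\qquad\text{for all integers }1\le z\le N^2.\label{up}
\end{align}
There are only polynomially many blocks and levels, so it suffices to treat
one of each.

For \eqref{low}, put $z=k^{1/\ba}$. Then $k\,\E(V-z)^+\le Cnz$ and
$k\,\E(V\wedge z)^2\le Cnz^2$. A sum of independent nonnegative variables
$X_i$ falls $h$ below its mean with probability at most
$\exp(-h^2/(2\sum\E X_i^2))$. This gives \eqref{low}.

For \eqref{up}, put $v=\E[V^2;V\le z]$. By Bernstein's inequality, with
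probability at least $1-e^{-n}$ the sum is at most
\[
k/\mu-k\,\E[V;V>z]+\sqrt{2kvn}+zn .
\]
If $\alpha\ge2$, then $v\le Cn$. If $\alpha<2$, then $v\le Cz\,\E[V;V>z]$,
and so $\sqrt{2kvn}\le k\,\E[V;V>z]+Czn$. In both cases \eqref{up} follows.

Now let $k=S(u,v]\wedge N^2$. All but at most $s$ of these $k$ jobs are
completed within $(u,v]$, on $s-j$ servers. So \eqref{low} gives
\[
k/\mu-(N^{\ve_1}+s)k^{1/\ba}\le(s-j)(v-u).
\]
Taking $(u,v]=(-N,N]$ and $j=0$ shows first that fewer than $N^2$ jobs start
in this interval. In general, either $k\le N^{C\ve_1}$ or $k\le2s\mu(v-u)$.
Substituting this into the error term gives \eqref{E1}.

For \eqref{E2}, we may assume that $z$ is an integer at most $N^2$, and that
$k\le s\mu(v-u)$. The service given during $(u,v)$ to jobs of size at most
$z$ equals $s(v-u)-B_z$. The jobs already in service at time $u$ account for
at most $sz$ of it. The rest is bounded by \eqref{up}.
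\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-jobs}]
Choose $v_0>0$ with $\Pr\{V>v_0\}\ge1/2$. At most $s+s/v_0$ jobs of size
greater than $v_0$ can start in a unit interval. So, conditionally on any
earlier history, the number of starts in a unit interval is dominated by a
fixed negative binomial variable. This proves the first assertion.

Let $\Gamma$ be a set of pairs (starting time, size). For $j\in\mathbb Z$,
let $\Gamma_j$ be the set of sizes that occur in $\Gamma$ with a starting
time in $[j,j+1)$. Given the history up to any job, the expected number of
later jobs in $\Gamma$ is at most $C\nu(\Gamma)$, where
$\nu(\Gamma)=\sum_j\Pr\{V\in\Gamma_j\}$. Condition successively, and sum over
the $n!$ possible orders. The expected number of $n$-tuples of distinct jobs
in $\Gamma^{1}\times\dots\times\Gamma^{n}$ is then at most
$C\prod_i\nu(\Gamma^{i})$.

For jobs of size greater than $z$ that are in service during an interval of
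length $\ell$,
\[
\nu\le C\Bigl((\ell+z)\bar B(z)+\int_z^\infty\bar B(u)\,du\Bigr)
\le C(\ell+z)\bar B(z).
\]
For jobs of size greater than $z$ that depart in such an interval, each size
belongs to at most $\ell+2$ of the sets $\Gamma_j$. Hence
$\nu\le(\ell+2)\bar B(z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} F. Baccelli and P. Br\'emaud. \emph{Elements of Queueing
Theory}, 2nd ed. Springer, 2003.

\bibitem{BF} F. Baccelli and S. Foss. Moments and tails in
monotone-separable stochastic networks. \emph{Ann. Appl. Probab.} 14 (2004),
612--650.

\bibitem{BFL} F. Baccelli, S. Foss and M. Lelarge. Tails in generalized
Jackson networks with subexponential service-time distributions. \emph{J.
Appl. Probab.} 42 (2005), 513--530.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular
Variation}. Cambridge University Press, 1987.

\bibitem{BM} J. Blanchet and K. Murthy. Tail asymptotics for delay in a
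half-loaded GI/GI/2 queue with heavy-tailed job sizes. arXiv:1502.04431,
2015.

\bibitem{FK06} S. Foss and D. Korshunov. Heavy tails in multi-server queue.
\emph{Queueing Syst.} 52 (2006), 31--48.

\bibitem{FK12} S. Foss and D. Korshunov. On large delays in multi-server
queues with heavy tails. \emph{Math. Oper. Res.} 37 (2012), 201--218.

\bibitem{HS} T. Huang and K. Sigman. Steady-state asymptotics for tandem,
split-match and other feedforward queues with heavy tailed service.
\emph{Queueing Syst.} 33 (1999), 233--259.

\bibitem{SWS} A. Scheller-Wolf and K. Sigman. Moments in tandem queues.
\emph{Oper. Res.} 46 (1998), 378--380.

\bibitem{SV} A. Scheller-Wolf and R. Vesilo. Structural interpretation and
derivation of necessary and sufficient conditions for delay moments in FIFO
multiserver queues. \emph{Queueing Syst.} 54 (2006), 221--232.

\bibitem{SS} D. Starobinski and M. Sidi. Stochastically bounded burstiness
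for communication networks. \emph{IEEE Trans. Inform. Theory} 46 (2000),
206--212.

\bibitem{Whitt00} W. Whitt. The impact of a heavy-tailed service-time
distribution upon the M/GI/s waiting-time distribution. \emph{Queueing
Syst.} 36 (2000), 71--87.

\bibitem{Whitt02} W. Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.

\bibitem{Wolfson} B. Wolfson. Some moment results for certain tandem and
multiple-server queues. \emph{J. Appl. Probab.} 21 (1984), 901--910.

\bibitem{YS} O. Yaron and M. Sidi. Performance and stability of
communication networks via robust exponential bounds. \emph{IEEE/ACM Trans.
Netw.} 1 (1993), 372--385.

\bibitem{ZBM} B. Zwart, S. Borst and M. Mandjes. Exact asymptotics for fluid
queues fed by multiple heavy-tailed on-off flows. \emph{Ann. Appl. Probab.}
14 (2004), 903--957.

\end{thebibliography}
\end{document}
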